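\documentclass{amsart}

\usepackage{amssymb}
\usepackage[arrow,matrix]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal K}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{Ad}}
\newcommand{\infl}{\operatorname{Inf}}
\newcommand{\dec}{^{\mathrm{dec}}}
\newcommand{\inv}{^{-1}}
\newcommand{\yn}{Y_{G/N}^G}
\newcommand{\idual}[1]{\infl\widehat{\widehat{#1}|}}

\title[A spatial proof of full Mansfield imprimitivity]
{A Spatial Proof of Mansfield's Imprimitivity Theorem
for Full Crossed Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(A,G,\delta)$ be a maximal coaction and $N$ a closed normal
subgroup of $G$. Kaliszewski and Quigg proved that the full crossed
product $A\times_\delta G\times_{\widehat\delta|}N$ is Morita
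equivalent to $A\times_{\delta|}G/N$, equivariantly and naturally.
We give a short proof which relies on no other imprimitivity theorem.
The bimodule is spanned by the products of
$(\id\otimes\lambda)\delta(A)$ with the multiplication operators from
$L^2(G/N)$ to $L^2(G)$, and all of its operations are operator
products.
\end{abstract}

\maketitle

\section{Introduction}

An imprimitivity theorem uses a Morita equivalence to recognize induced
representations. For actions the basic result is Green's \cite{green}.
Its counterpart for a coaction $(A,G,\delta)$ and a closed normal
subgroup $N$ is due to Mansfield \cite{man}, and relates
$A\times_\delta G\times_{\widehat\delta|}N$ to $A\times_{\delta|}G/N$.
Mansfield treated reduced coactions and amenable $N$. Amenability was
removed in \cite{kq98}, using the reduced crossed product by $N$. For
the full crossed product, dual coactions were handled in \cite{ekr} and
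discrete groups in \cite{eq}. Kaliszewski and Quigg \cite{kq} then
proved the theorem for all maximal coactions, a class introduced in
\cite{ekq}. They also showed that the equivalence is equivariant for
coactions of $G$ and natural in $(A,\delta)$.

The proofs known to us each rest on a substantial theory. In \cite{kq}
one passes to the double dual coaction and uses the bimodule of
\cite{ekr}, which comes from the symmetric imprimitivity theorem. The
quickest route, observed by Ng \cite{ng} for Mansfield's original
theorem and available for full crossed products as in
\cite[Corollary~6.4]{kq}, composes Green's bimodule for the dual action
with crossed-product duality. That deduction is brief because the work
is done by Green's theorem, together with its equivariance and
naturality. Vaes \cite{vaes} obtains the theorem from a general theory
of induction for locally compact quantum groups, and Buss and
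Echterhoff \cite{be} from their theory of universal generalized
fixed-point algebras.

Here we prove the equivariant theorem (Theorem~\ref{main}) directly.
Let $E$ be the closed span of the operators $L^2(G/N)\to L^2(G)$ which
multiply by a function in $C_c(G)$. The bimodule is
\[
\yn(A)=\overline{\operatorname{span}}\,
(\id\otimes\lambda)\delta(A)\,(1\otimes E).
\]
One lemma shows that, on the level of closed spans, $\delta(A)$ can be
moved past $E$. The two inner products can then be read off from $E^*E$
and $EE^*$. They span $A\times_{\delta|}G/N$ and the image of
$A\times_\delta G\times_{\widehat\delta|}N$ on $A\otimes L^2(G)$.
Maximality is needed only to see that this image is faithful. Since the
module consists of operators from the start, positivity of the inner
products, boundedness of the actions and the imprimitivity identity
need no proof. The same lemma gives naturality (Theorem~\ref{natural}),
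with multiplication as the isomorphism.

Several ingredients are borrowed. The module $E$ is the classical one
for the free and proper action of $N$ on $G$ \cite{green77}; it also
underlies the construction in \cite{be}. Our products $A\boxtimes F$
are a variant of the twisted tensor products of Meyer, Roy and
Woronowicz \cite{mrw}, and Lemma~\ref{exchange} adapts their argument
that such a product is a $C^*$-algebra. A twisted product with a
homogeneous space also occurs in \cite{vaes}. Lemma~\ref{normal} is
well known, and the cocycle $w_G^*$ is the one used in \cite{ekq,kq}.
What we add is the observation that the twisted product with $E$, formed
on $L^2(G)\oplus L^2(G/N)$, already is the Mansfield bimodule for the
full crossed product.

Sections~\ref{sec:twisted}--\ref{sec:main} contain the proof of the
imprimitivity theorem, and Section~\ref{sec:natural} treats naturality.
Section~\ref{sec:max}, on which nothing earlier depends, checks that
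the two functors involved take values in maximal coactions.

\section{Preliminaries}

Our conventions are those of \cite{ekqr}. Tensor products of
$C^*$-algebras are minimal, $[S]$ is the closed linear span of $S$, and
nondegenerate homomorphisms of algebras and bimodules are extended to
multipliers without comment.

\subsection{Groups}
Throughout, $G$ is a locally compact group and $N$ is a closed normal
subgroup. Haar measures are normalized so that
\[
\int_Gf(s)\,ds=\int_{G/N}\int_Nf(sn)\,dn\,d(sN).
\]
The inner integral maps $C_c(G)$ onto $C_c(G/N)$. We write $\lambda$
and $\rho$ for the regular representations on $L^2(G)$, and
$\dot\lambda$ for the representation of $G$ on $L^2(G/N)$ by left
translation. The algebras $C_0(G)$ and $C_0(G/N)$ are identified with
algebras of multiplication operators $M_f$, and $\K=\K(L^2(G))$. The
canonical map $u\colon G\to M(C^*(G))$, regarded as a unitary in
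$M(C_0(G)\otimes C^*(G))$, is denoted by $w_G$.

\subsection{Coactions}
Let ${}_{(A,\delta)}(X,\zeta)_{(B,\epsilon)}$ be a right-Hilbert
bimodule coaction. Thus $\zeta\colon X\to M(X\otimes C^*(G))$ is a
nondegenerate bimodule homomorphism whose coefficient maps are the
coactions $\delta$ and $\epsilon$, it satisfies
$(\zeta\otimes\id)\circ\zeta=(\id\otimes\delta_G)\circ\zeta$, and
\begin{equation}\label{nondeg}
[\zeta(X)(1\otimes C^*(G))]=X\otimes C^*(G)=[(1\otimes C^*(G))\zeta(X)].
\end{equation}
As in \cite{kq}, condition \eqref{nondeg} is assumed for all coactions,
including those on $C^*$-algebras. Until Section~\ref{sec:natural} only
the case $X=A=B$ is needed, but the general case requires no extra
argument. A value $m$ of a coaction is determined by the products
$(1\otimes c)m(1\otimes d)$ for $c,d\in C^*(G)$. This is how we compare
values computed in different multiplier bimodules.

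For a strictly continuous unitary representation $v\colon G\to M(C)$,
put
\[
\zeta_v=(\id\otimes v)\circ\zeta\colon X\to M(X\otimes C).
\]
This is a bimodule homomorphism with coefficient maps $\delta_v$ and
$\epsilon_v$. If $m\in M(C)$ and $mv_s=v'_sm$ for all $s\in G$, then
\begin{equation}\label{intertwine}
(1\otimes m)\zeta_v(x)=\zeta_{v'}(x)(1\otimes m),
\end{equation}
as one sees by replacing $\zeta(x)$ with an elementary tensor and using
strict continuity. For $v'\colon G\to M(C')$, the coaction identity
gives $\zeta_{v\otimes v'}=(\zeta_v\otimes v')\circ\zeta$. Applying
$\zeta_v\otimes v'$ to \eqref{nondeg} and multiplying by $C'$, we get
\begin{equation}\label{absorb}
[\zeta_{v\otimes v'}(X)(1\otimes1\otimes C')]
=\zeta_v(X)\otimes C'
=[(1\otimes1\otimes C')\zeta_{v\otimes v'}(X)].
\end{equation}
Here and below, the tensor product of two subspaces is the closed span
of the elementary tensors.

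\subsection{Crossed products}
The crossed products by $\zeta$ and by its restriction to $G/N$ are
\[
X\times_\zeta G=[\zeta_\lambda(X)(1\otimes C_0(G))],\qquad
X\times_{\zeta|}G/N=[\zeta_{\dot\lambda}(X)(1\otimes C_0(G/N))],
\]
with the operations inherited from the ambient multiplier bimodules
\cite[Chapter~3 and Appendix~A]{ekqr}. For $C^*$-algebras these are
also the universal crossed products. The dual action is
$\widehat\zeta=\ad(1\otimes\rho)$. The two coactions of $G$ that appear
in the theorem are given by
\begin{align}
\zeta\dec\bigl(\zeta_{\dot\lambda}(x)(1\otimes M_h)\bigr)
&=\zeta_{\dot\lambda\otimes u}(x)(1\otimes M_h\otimes1),
&&h\in C_0(G/N),\label{dec}\\
\bigl(\idual\zeta\bigr)(z)(n)&=z(n)\otimes u_n,
&&z\in C_c(N,X\times_\zeta G).\label{inf}
\end{align}
Since $1\otimes\rho$ implements the dual action, the formula
\[
\Phi_X^N(z)=\int_Nz(n)(1\otimes\rho_n)\,dn
\]
defines a bimodule homomorphism of the full crossed product
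$X\times_\zeta G\times_{\widehat\zeta|}N$ into $M(X\otimes\K)$, with
coefficient maps $\Phi_A^N$ and $\Phi_B^N$. For $N=G$ we obtain the
canonical surjection $\Phi_A^G$ onto $A\otimes\K$. By definition,
$\delta$ is \emph{maximal} if $\Phi_A^G$ is injective \cite{ekq}.

\section{Twisted Products}
\label{sec:twisted}

Let $U$ be a unitary representation of $G$ on a Hilbert space $H$. Call
a closed subspace $F\subset B(H)$ \emph{invariant} if, for each
$T\in F$, the function $t\mapsto U_tTU_t^*$ is norm continuous with
values in $F$. For such $F$ we put
\[
X\boxtimes F=[\zeta_U(X)(1\otimes F)]\subset M(X\otimes\K(H)).
\]

\begin{lem}[Exchange]\label{exchange}
If $F$ is invariant, then $X\boxtimes F=[(1\otimes F)\zeta_U(X)]$.
\end{lem}

\begin{proof}
For $T\in F$ define $\widetilde T$ on $H\otimes L^2(G)=L^2(G,H)$ by
$(\widetilde T\xi)(t)=U_tTU_t^*\xi(t)$. This operator commutes with
each $U_s\otimes\lambda_s$. By \eqref{intertwine},
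$1\otimes\widetilde T$ therefore commutes with
$\zeta_{U\otimes\lambda}(X)$.

A partition of unity shows that the functions $t\mapsto f(t)U_tTU_t^*$,
for $f\in C_0(G)$ and $T\in F$, span a dense subspace of
$C_0(G,F)=F\otimes C_0(G)$. Since $[C_0(G)\K]=\K=[\K C_0(G)]$, it
follows that
\[
[\widetilde F(1\otimes\K)]=F\otimes\K=[(1\otimes\K)\widetilde F].
\]
Write $\K_3=1\otimes1\otimes\K$. Combining this with \eqref{absorb}
gives
\begin{align*}
[\zeta_U(X)(1\otimes F)]\otimes\K
&=[\K_3\,\zeta_{U\otimes\lambda}(X)\,(1\otimes\widetilde F)\,\K_3]\\
&=[\K_3\,(1\otimes\widetilde F)\,\zeta_{U\otimes\lambda}(X)\,\K_3]
=[(1\otimes F)\zeta_U(X)]\otimes\K.
\end{align*}
Now compress the last factor by a projection of rank one.
\end{proof}

Since $[AX]=X=[XB]$, the lemma gives the following rules for invariant
$F$ and $F'$:
\begin{equation}\label{rules}
\begin{gathered}
{[(A\boxtimes F)(X\boxtimes F')]}=X\boxtimes[FF']
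=[(X\boxtimes F)(B\boxtimes F')],\\
(A\boxtimes F)^*=A\boxtimes F^*.
\end{gathered}
\end{equation}

\section{The Scalar Bimodule}
\label{sec:scalar}

We next treat the case $A=\mathbb C$. From now on
\[
H=L^2(G)\oplus L^2(G/N),\qquad U=\lambda\oplus\dot\lambda,
\]
and $p$ and $q$ are the projections onto the two summands. Operators
between summands are regarded as operators on $H$. For $f\in C_c(G)$
define $T_f\colon L^2(G/N)\to L^2(G)$ by
\[
(T_f\xi)(s)=f(s)\xi(sN).
\]
Then $\|T_f\|^2=\sup_s\int_N|f(sn)|^2\,dn$ and
$(T_f^*\eta)(sN)=\int_N\overline{f(sn)}\eta(sn)\,dn$. Put
\[
E=[T_f:f\in C_c(G)],\qquad P=[C_0(G)\rho(C^*(N))],\qquad Q=C_0(G/N).
\]

\begin{lem}\label{scalar}
The space $E$ is invariant, and
\[
[E^*E]=Q,\qquad [EE^*]=P,\qquad [PE]=E=[EQ].
\]
Consequently
$L=\left(\begin{smallmatrix}P&E\\E^*&Q\end{smallmatrix}\right)$ is an
invariant nondegenerate $C^*$-subalgebra of $B(H)$.
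\end{lem}

\begin{proof}
We have $U_tT_fU_t^*=T_{f(t\inv\cdot)}$, and $f\mapsto T_f$ is
continuous for the inductive limit topology, so $E$ is invariant. Next,
$T_f^*T_g=M_h$ with $h(sN)=\int_N\overline{f(sn)}g(sn)\,dn$, and every
$h\in C_c(G/N)$ has this form. Hence $[E^*E]=Q$. The operator $T_fM_h$
is $T_g$ for $g(s)=f(s)h(sN)$, so $[EQ]=E$.

For $k\in C_c(G\times N)$ put $(S_k\eta)(s)=\int_Nk(s,n)\eta(sn)\,dn$,
that is,
\[
S_k=\int_N\Delta(n)^{-1/2}M_{k(\cdot,n)}\rho_n\,dn.
\]
The map $k\mapsto S_k$ is inductive-limit continuous, and the closure
of its range is $P$. Now $T_fT_g^*=S_k$ for
$k(s,n)=f(s)\overline{g(sn)}$. These functions span a self-adjoint
subalgebra of $C_c(G\times N)$ which separates points and contains a
function equal to $1$ on any given compact set. By the
Stone--Weierstrass theorem this subalgebra is inductive-limit dense.
Thus $[EE^*]=P$, and $[PE]=[EE^*E]=E$. The last assertion follows.
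\end{proof}

\section{Full Mansfield Imprimitivity}
\label{sec:main}

The projections $p$ and $q$ commute with $U$, so
$\zeta_U=\zeta_\lambda\oplus\zeta_{\dot\lambda}$. Directly from the
definitions,
\begin{equation}\label{corners}
X\boxtimes P=\bigl[\Phi_X^N(X\times_\zeta G\times_{\widehat\zeta|}N)\bigr],
\qquad
X\boxtimes Q=X\times_{\zeta|}G/N.
\end{equation}
By \eqref{rules} and Lemma~\ref{scalar}, for \emph{every} coaction
$(A,G,\delta)$ the space
\[
A\boxtimes L=
\begin{pmatrix}A\boxtimes P&A\boxtimes E\\
(A\boxtimes E)^*&A\boxtimes Q\end{pmatrix}
\]
is a nondegenerate $C^*$-subalgebra of $M(A\otimes\K(H))$, and
$Y=A\boxtimes E$ satisfies
\begin{equation}\label{full}
[YY^*]=A\boxtimes P,\qquad [Y^*Y]=A\boxtimes Q.
\end{equation}
So $Y$ is an $A\boxtimes P-A\boxtimes Q$ imprimitivity bimodule, with
inner products $xy^*$ and $x^*y$. It remains to show that $\Phi_A^N$ is
faithful when $\delta$ is maximal, and to produce the coaction.

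\begin{lem}\label{normal}
For any action $(C,G,\alpha)$, the canonical homomorphism
$\iota\colon C\times_{\alpha|}N\to M(C\times_\alpha G)$ is injective.
Consequently $\Phi_A^N$ is injective whenever $\delta$ is maximal.
\end{lem}

\begin{proof}
Let $(\pi,V)$ be a covariant representation of $(C,N,\alpha|)$ on
$H_0$. The induced representation of $(C,G,\alpha)$ acts on the
completion, in the norm $(\int_{G/N}\|\xi(s)\|^2\,d(sN))^{1/2}$, of the
space of continuous functions $\xi\colon G\to H_0$ which have compact
support modulo $N$ and satisfy $\xi(sn)=V_n^*\xi(s)$. It is given by
\[
(\widetilde\pi(c)\xi)(s)=\pi(\alpha_s\inv(c))\xi(s),\qquad
(\widetilde V_t\xi)(s)=\xi(t\inv s).
\]
Fix $z\in C_c(N,C)$ and put
$R=(\widetilde\pi\times\widetilde V)(\iota(z))$. Then
\[
(R\xi)(s)=\int_N\pi\bigl(\alpha_s\inv(z(n))\bigr)\xi(n\inv s)\,dn
\]
is continuous in $s$, and $(R\xi)(e)=(\pi\times V)(z)\xi(e)$. Because
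$N$ is normal, $R$ commutes with multiplication by each
$h\in C_c(G/N)$. Hence $\|hR\xi\|\le\|\iota(z)\|\,\|h\xi\|$. Taking $h$
of $L^2$-norm one with support shrinking to $eN$, we obtain
\[
\|(\pi\times V)(z)\xi(e)\|\le\|\iota(z)\|\,\|\xi(e)\|.
\]
The vectors $\xi(e)$ are dense in $H_0$: take
$\xi(s)=\int_Nf(sn)V_n\eta\,dn$ with $f\in C_c(G)$ and $\eta\in H_0$.
Therefore $\|(\pi\times V)(z)\|\le\|\iota(z)\|$ for all $(\pi,V)$, and
$\iota$ is isometric.

For the last assertion take $C=A\times_\delta G$. Then
$\Phi_A^N=\Phi_A^G\circ\iota$, and an injective nondegenerate
homomorphism remains injective on multipliers.
\end{proof}

We turn to the coaction. Let $L_0=C_0(G)\oplus\mathbb Cq\subset B(H)$,
so that $[L_0L]=L=[LL_0]$, and let
\[
W=w_G^*\oplus1\in M(L_0\otimes C^*(G)).
\]
We also write $W$ for $1\otimes W$. Let $\zeta\otimes_*\id$ be
$\zeta\otimes\id_{\K(H)}$ followed by the flip of the last two factors,
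and put
\[
\Gamma_X=\ad W\circ(\zeta\otimes_*\id)\colon
M(X\otimes\K(H))\to M(X\otimes\K(H)\otimes C^*(G)).
\]
This is a bimodule homomorphism with coefficient maps $\Gamma_A$ and
$\Gamma_B$. As $(\zeta\otimes\id)\circ\zeta_U=\zeta_{u\otimes U}$, we
have
\begin{equation}\label{gamma}
\Gamma_X\bigl(\zeta_U(x)(1\otimes T)\bigr)
=W\zeta_{U\otimes u}(x)(1\otimes T\otimes1)W^*
\qquad(x\in X,\ T\in B(H)).
\end{equation}

\begin{lem}\label{coaction}
\textup{(i)} $\Gamma_A$ restricts to a coaction on $A\boxtimes L$, and
it fixes $1\otimes p$ and $1\otimes q$.

\textup{(ii)} $\Gamma_X$ agrees with $\zeta\dec$ on $X\boxtimes Q$, and
$\Gamma_X\circ\Phi_X^N=(\Phi_X^N\otimes\id)\circ\idual\zeta$.
\end{lem}

\begin{proof}
(i) The map $\Gamma_A$ is injective. It fixes $1\otimes p$ and
$1\otimes q$, since $W$ commutes with $L_0\otimes1$. The coaction
$\delta\otimes_*\id$ is trivial on $1\otimes B(H)$, and
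$(\id\otimes\delta_G)(W)=W_{12}W_{13}$. Hence both sides of the
coaction identity for $\Gamma_A$ equal
$\ad(W_{12}W_{13})\circ(\id\otimes\delta_G)\circ(\delta\otimes_*\id)$.
Using $L=[LL_0]$ we find
\[
[(L\otimes1)W^*(1\otimes C^*(G))]
=[(L\otimes1)W^*(L_0\otimes C^*(G))]=L\otimes C^*(G).
\]
So \eqref{gamma} and \eqref{absorb} give
\begin{align*}
[\Gamma_A(A\boxtimes L)(1\otimes1\otimes C^*(G))]
&=W\,[\delta_{U\otimes u}(A)(1\otimes L\otimes C^*(G))]\\
&=W\bigl((A\boxtimes L)\otimes C^*(G)\bigr)
=(A\boxtimes L)\otimes C^*(G).
\end{align*}
The last equality holds because
$[(1\otimes L_0)(A\boxtimes L)]=A\boxtimes L$ by Lemma~\ref{exchange}.
This identity and its adjoint show that $\Gamma_A$ maps $A\boxtimes L$
nondegenerately into $M((A\boxtimes L)\otimes C^*(G))$ and satisfies
\eqref{nondeg}.

(ii) On the second summand of $H$ we have $W=1$, so for $T\in Q$
formula \eqref{gamma} is \eqref{dec}. On the first summand $W=w_G^*$.
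The identities $u_t^*u_su_{s\inv t}=1$ and $u_t^*u_{tn}=u_n$ show that
$\ad w_G^*$ maps
\[
\lambda_s\otimes u_s\mapsto\lambda_s\otimes1,\qquad
M_f\otimes1\mapsto M_f\otimes1,\qquad
\rho_n\otimes1\mapsto\rho_n\otimes u_n.
\]
By \eqref{gamma} and \eqref{intertwine}, it follows that
$\Gamma_X(y)=y\otimes1$ for $y\in X\times_\zeta G$, and that
\[
\Gamma_X\bigl(y(1\otimes\rho(c))\bigr)
=\int_Nc(n)\,y(1\otimes\rho_n)\otimes u_n\,dn
\qquad(c\in C_c(N)).
\]
By \eqref{inf}, this is the required identity on the functions
$n\mapsto c(n)y$, which span a dense subspace of
$X\times_\zeta G\times_{\widehat\zeta|}N$.
\end{proof}

\begin{thm}[Full Mansfield Imprimitivity]\label{main}
Let $(A,G,\delta)$ be a maximal coaction and let $N$ be a closed normal
subgroup of $G$. Then $\yn(A)=A\boxtimes E$ is an
\[
A\times_\delta G\times_{\widehat\delta|}N-A\times_{\delta|}G/N
\]
imprimitivity bimodule, and the restriction $\delta_Y$ of $\Gamma_A$ is
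an $\idual\delta-\delta\dec$ compatible coaction of $G$ on it.
\end{thm}

\begin{proof}
By Lemma~\ref{normal} and \eqref{corners}, $\Phi_A^N$ identifies
$A\times_\delta G\times_{\widehat\delta|}N$ with $A\boxtimes P$, and
$A\times_{\delta|}G/N=A\boxtimes Q$. So the first assertion is
\eqref{full}. Compressing the coaction of Lemma~\ref{coaction}(i) by
the fixed projections $1\otimes p$ and $1\otimes q$ gives a coaction on
the corner $A\boxtimes E$, compatible with the coactions on the two
diagonal corners. Those are $\idual\delta$ and $\delta\dec$ by
Lemma~\ref{coaction}(ii).
\end{proof}

\section{Naturality of the Mansfield Bimodule}
\label{sec:natural}

A square of right-Hilbert bimodule coactions is said to commute if the
balanced tensor products along its two paths are equivariantly
isomorphic. The tensor product of coactions $\eta$ and $\eta'$ sends
$y\otimes z$ to $\Theta(\eta(y)\otimes\eta'(z))$, where
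$\Theta((y\otimes c)\otimes(z\otimes d))=(y\otimes z)\otimes cd$.

\begin{thm}[Naturality of Mansfield]\label{natural}
If ${}_{(A,\delta)}(X,\zeta)_{(B,\epsilon)}$ is a right-Hilbert
bimodule coaction with $\delta$ and $\epsilon$ maximal, then the
following square commutes:
\[
\xymatrix@C+35pt{
{(A\times_\delta G\times_{\widehat\delta|}N,\idual\delta)}
\ar[r]^-{(\yn(A),\delta_Y)}
\ar[d]_{(X\times G\times N,\,\idual\zeta)}
&{(A\times_{\delta|}G/N,\delta\dec)}
\ar[d]^{(X\times G/N,\,\zeta\dec)}\\
{(B\times_\epsilon G\times_{\widehat\epsilon|}N,\idual\epsilon)}
\ar[r]_-{(\yn(B),\epsilon_Y)}
&{(B\times_{\epsilon|}G/N,\epsilon\dec).}
}
\]
\end{thm}

\begin{proof}
The map $\Phi_X^N$ is isometric, because its right coefficient map
$\Phi_B^N$ is injective. So by \eqref{corners} and
Lemma~\ref{coaction}(ii), the vertical arrows are $X\boxtimes P$ and
$X\boxtimes Q$, each with the restriction of $\Gamma_X$. Multiplication
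defines maps
\[
(A\boxtimes E)\otimes_{A\boxtimes Q}(X\boxtimes Q)
\xrightarrow{\ \mu\ }X\boxtimes E\xleftarrow{\ \nu\ }
(X\boxtimes P)\otimes_{B\boxtimes P}(B\boxtimes E).
\]
They preserve the module actions. They preserve inner products, since
$\langle z,y^*y'z'\rangle=\langle yz,y'z'\rangle$ and
$y^*\langle z,z'\rangle y'=\langle zy,z'y'\rangle$. They are onto by
\eqref{rules} and $[EQ]=E=[PE]$. Hence both are isomorphisms of
right-Hilbert bimodules.

For equivariance, note that $(\mu\otimes\id)\circ\Theta$ is again
multiplication, as is clear on elementary tensors. Thus for
$y\in A\boxtimes E$, $z\in X\boxtimes Q$ and $c,d\in C^*(G)$,
\[
(\mu\otimes\id)\Theta\bigl((1\otimes c)\Gamma_A(y)\otimes
\Gamma_X(z)(1\otimes d)\bigr)
=(1\otimes c)\Gamma_X(yz)(1\otimes d).
\]
So $\mu$ carries the tensor product coaction to the restriction of
$\Gamma_X$. The same holds for $\nu$, because
$\Gamma_X(z)\Gamma_B(y)=\Gamma_X(zy)$. Therefore $\nu\inv\circ\mu$ is
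an equivariant isomorphism.
\end{proof}

\section{Preservation of Maximality}
\label{sec:max}

To read Theorem~\ref{natural} as a natural equivalence within the
category of maximal coactions, one must know that $\idual\delta$ and
$\delta\dec$ are maximal. This was shown in \cite[Section~7]{kq} using
Green's theorem, but it too has a direct proof. We use the
Stone--von Neumann theorem, by which multiplication operators and
$\rho$ identify $C_0(G)\times_{\mathrm{rt}}G$ with $\K$
\cite[Section~4.4]{wil}.

\begin{prop}\label{inflated}
For any action $(C,N,\alpha)$, the coaction
$\epsilon=\infl\widehat\alpha$ of $G$ on $D=C\times_\alpha N$ is
maximal.
\end{prop}

\begin{proof}
Let $R=D\times_\epsilon G\times_{\widehat\epsilon}G$, and let
$\kappa\colon\K\to M(R)$ be the nondegenerate homomorphism taking $M_f$
and $\rho_t$ to the canonical images of $f\in C_0(G)$ and $t\in G$. In
$M(D\times_\epsilon G)$, elements $c\in C$ and $n\in N$ are represented
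by $i_C(c)\otimes1$ and $i_N(n)\otimes\lambda_n$. Write $\bar c$ and
$\bar n$ for their images in $M(R)$. Checking on $M_f$ and $\rho_t$, we
see that $\bar c$ commutes with $\kappa(\K)$ and that
$\ad\bar n\circ\kappa=\kappa\circ\ad\lambda_n$. Hence
$v_n=\bar n\,\kappa(\lambda_n)^*$ commutes with $\kappa(\K)$, and
$(c\mapsto\bar c,\,v)$ is a covariant homomorphism of $(C,N,\alpha)$.
Its integrated form and $\kappa$ combine to give a nondegenerate
homomorphism $\Psi\colon D\otimes\K\to M(R)$. The composition
$\Psi\circ\Phi_D^G$ fixes the generators $\bar c$, $\bar n$,
$\kappa(M_f)$ and $\kappa(\rho_t)$, so $\Phi_D^G$ is injective.
\end{proof}

\begin{cor}
If $(A,G,\delta)$ is maximal, then so are $\idual\delta$ and
$\delta\dec$.
\end{cor}

\begin{proof}
The first is maximal by Proposition~\ref{inflated}. The second is
Morita equivalent to the first by Theorem~\ref{main}, and a coaction
Morita equivalent to a maximal one is maximal
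\cite[Proposition~3.5]{ekq}.
\end{proof}

\end{document}
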